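\documentclass[a4paper,leqno]{amsart}
\usepackage{amssymb,enumitem}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{crl}[thrm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thrm]{Remark}
\setlist[enumerate,1]{leftmargin=.4in,label=(\roman*)}
\newcommand{\C}{\mathbb C}
\newcommand{\ot}{\otimes}
\newcommand{\End}{\mathrm{End}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\cR}{\check R}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}}

\begin{document}

\title{Solutions of the Perk--Schultz reflection equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

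\begin{abstract}
We determine all meromorphic solutions, invertible or not, of the untwisted and twisted reflection equations with spectral parameter for the Perk--Schultz $R$-matrix, for every $q$ with $q^2\ne1$. The twist parameters are assumed non-resonant in the untwisted case and equal to $\pm1$ in the twisted case. Both results cover $U_q(\widehat{\mathfrak{sl}}_N)$, and $U_q(\widehat{\gl}(N_0|N_1))$ with an arbitrary parity sequence. For $U_q(\widehat{\mathfrak{sl}}_N)$ with $N\ge4$ our list contains invertible solutions that are missing from the earlier classification.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=\C^N$ and let $R$ be an $\End(V\ot V)$-valued solution of the Yang--Baxter equation with a multiplicative spectral parameter. Integrable boundary conditions for the associated vertex model \cite{Ch,Sk} are encoded by $\End(V)$-valued functions $K$ that satisfy the \emph{untwisted} or the \emph{twisted reflection equation},
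\begin{gather}
R_{21}(\tfrac uv)\,K_1(u)\,R(uv)\,K_2(v)=K_2(v)\,R_{21}(uv)\,K_1(u)\,R(\tfrac uv),\label{RE}\\
R(\tfrac uv)\,K_1(u)\,R^{{\rm t}_1}(\tfrac1{uv})\,K_2(v)=K_2(v)\,R^{{\rm t}_1}(\tfrac1{uv})\,K_1(u)\,R(\tfrac uv).\label{tRE}
\end{gather}
Here ${\rm t}_1$ is transposition in the first factor. We take for $R$ the Perk--Schultz matrix \cite{PS}. It depends on a parameter $q$, on a parity for each basis vector, and on twist parameters $p_{ij}$. Its special cases include the Bazhanov--Jimbo matrix of type ${\rm A}^{(1)}_{N-1}$ and the $R$-matrices of $U_q(\widehat{\gl}(N_0|N_1))$.

The closest earlier work is by Regelskis and Vlaar \cite{RV}. They gave a classification of the invertible rational solutions of \eqref{RE} and \eqref{tRE} for the Bazhanov--Jimbo matrix, with $N\ge3$ and $q$ not a root of unity. On numerical evidence they also proposed a list of the non-invertible solutions of \eqref{RE}. In the graded case, particular solutions of \eqref{RE} were found in \cite{DK}, and the regular solutions for the standard parity sequence were listed in \cite{LS}. For arbitrary parity sequences the classifications known to us concern the \emph{constant} equations. The untwisted one was solved by Algethami, Mudrov and Stukopin \cite{AMS}, extending \cite{Mu}, and the twisted one recently by Algethami and Mudrov \cite{AM}. It is asked in \cite[Sec.~5]{AMS} whether, in an arbitrary grading, every solution with spectral parameter comes from a constant one by Baxterization.

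Our main results are Theorems \ref{T:K} and \ref{T:tK}. They list all solutions of \eqref{RE} for non-resonant $p_{ij}$ (see \eqref{nonres}), and all solutions of \eqref{tRE} for $p_{ij}=\pm1$. We assume neither invertibility, rationality, regularity nor evenness, and $q$ may be any root of unity other than $\pm1$. Corollary \ref{C:Bax} answers the question of \cite{AMS} affirmatively.

Theorem \ref{T:K} also corrects the non-graded classification. For example, when $N=4$ the matrix
\begin{equation}\label{ex}
\begin{pmatrix}a&0&0&0\\0&a&0&w\\w&0&b&0\\0&0&0&b\end{pmatrix},
\qquad a=\be+\al u,\quad b=\be+\al u^{-1},\quad w=u-u^{-1},
\end{equation}
solves \eqref{RE} for the Bazhanov--Jimbo matrix and all $\al,\be\in\C$. It is not equivalent to any solution listed in \cite{RV}; see Remark \ref{R:RV}.

The twisted equation has odd entries among its solutions. For $\gl(2|1)$ with parities $(0,0,1)$ one solution is
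\[
\begin{pmatrix}\frac{1+qu}{1+q}&1&1\\ u&\frac{1+qu}{1+q}&1\\ u&u&\frac{q-u}{q-1}\end{pmatrix}.
\]
For $N_0,N_1\ge1$ and $q^4\ne1$, invertible non-even solutions of \eqref{tRE} exist precisely when $\min(N_0,N_1)=1$ (Corollary \ref{C:graded}).

From \cite{RV} we take the method of separating variables in the component equations, the reduction to cross matrices, and the cyclic symmetry. The description of triangular solutions by decreasing maps is due to \cite{Mu}. The analysis of the twisted equation through principal submatrices of size at most four and a support graph follows the treatment of the constant equation in \cite{AM}. We use the cyclic symmetry on each component equation separately, which removes most case distinctions. The proofs do not depend on any earlier classification.

Section \ref{sec:2} introduces the $R$-matrix and writes both equations in components. Section \ref{sec:3} contains the two classifications and their consequences.

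\section{The Perk--Schultz $R$-matrix}\label{sec:2}

\subsection{Definitions and preliminaries}

Let $e_1,\dots,e_N$ be the standard basis of $V$, let $E_{ij}$ be the matrix units and let $P$ be the ordinary flip of $V\ot V$. We write $[A]=1$ if the statement $A$ is true and $[A]=0$ otherwise. The entries of $K$ are meromorphic functions on $\C^\times$. A function is \emph{nonzero} if it does not vanish identically, and $K$ is \emph{invertible} if $\det K$ is nonzero. Functions are \emph{proportional} if they are constant multiples of one function.

Fix $q\in\C^\times$ with $q^2\ne1$ and put $\om=q-q^{-1}$. Fix a matrix $p=(p_{ij})$ with
\[
p_{ij}p_{ji}=1\quad(i\ne j),\qquad q_i:=p_{ii}\in\{q,-q^{-1}\}.
\]
Thus $q_i-q_i^{-1}=\om$ for all $i$. The Perk--Schultz matrix is $R=P\cR$, where
\begin{equation}\label{R}
\cR(x)(e_k\ot e_l)=p_{kl}\,e_l\ot e_k+\rho_{kl}(x)\,e_k\ot e_l,\qquad \rho_{kl}(x)=\frac{\om\,x^{[k\le l]}}{1-x}.
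\end{equation}
Put $t_{ijk}=p_{ij}p_{jk}p_{ki}$. We call $p$ \emph{non-resonant} if
\begin{equation}\label{nonres}
t_{ijk}\ne q_i^{\pm1}\quad\text{for all distinct } i,j,k.
\end{equation}
We say that $p$ is \emph{of sign type} if $p_{ij}=\pm1$ for all $i\ne j$. Such a $p$ is non-resonant. The sign type condition is equivalent to $R^{\rm t}=R_{21}$, and we assume it whenever we consider \eqref{tRE}.

The choice $p_{ij}=q^{\delta_{ij}}$ gives the Bazhanov--Jimbo matrix of \cite{RV}, up to a scalar factor. For parities $|i|\in\{0,1\}$, with $N_0$ even and $N_1$ odd indices in any order, the \emph{graded case} is
\begin{equation}\label{graded}
p_{ij}=(-1)^{|i||j|}\ \ (i\ne j),\qquad q_i=q\ \text{ if }|i|=0,\qquad q_i=-q^{-1}\ \text{ if }|i|=1.
\end{equation}

\begin{rmk}
In the graded tensor product, $1\ot K$ acts as $\Theta K_2\Theta$, where $\Theta=\sum(-1)^{|i||j|}E_{ii}\ot E_{jj}$ commutes with $\cR$. So \eqref{RE} with \eqref{graded} is the graded reflection equation of $U_q(\widehat{\gl}(N_0|N_1))$, whether or not $K$ is even; cf.\ \cite[Sec.~2]{AMS}. The same substitution identifies the constant graded equation of \cite{AM} with \eqref{tRE} for $R(0)$.
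\end{rmk}

\subsection{The reflection equations in components}

Functions of one variable are evaluated at $u$, and a prime denotes the interchange of $u$ and $v$. Thus $K_{ij}=K_{ij}(u)$ and $K'_{ij}=K_{ij}(v)$. Put $X_{ij}=\rho_{ij}(u/v)$, $Y_{ij}=\rho_{ij}(uv)$ and $Z_{ij}=\rho_{ij}(1/uv)$. Explicitly,
\[
(X_{ij},Y_{ij},Z_{ij})=\begin{cases}
\om\big(\frac u{v-u},\frac{uv}{1-uv},\frac1{uv-1}\big)&\text{if } i\le j,\\[.3em]
\om\big(\frac v{v-u},\frac{1}{1-uv},\frac{uv}{uv-1}\big)&\text{if } i>j.\end{cases}
\]
Both reflection equations take the form
\[
F:=\cR(\tfrac uv)\,M-M'\,\cR(\tfrac uv)=0.
\]
For \eqref{RE} we have $M=K_2\cR(uv)K'_2$. For \eqref{tRE} we have $M=K_1R^{{\rm t}_1}(\frac1{uv})K'_2$, as one sees by multiplying by $P$ and using $PR^{{\rm t}_1}P=R^{{\rm t}_1}$. Let $F^{ij}_{kl}$ be the coefficient of $e_i\ot e_j$ in $F(e_k\ot e_l)$. Then
\[
F^{ij}_{kl}=p_{ji}M^{ji}_{kl}+X_{ij}M^{ij}_{kl}-p_{kl}M'^{\,ij}_{lk}-X_{kl}M'^{\,ij}_{kl}.
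\]

In the untwisted case $M^{ij}_{kl}=p_{ki}K_{jk}K'_{il}+\delta_{ik}T^i_{jl}$, where $T^i_{jl}=\sum_nY_{in}K_{jn}K'_{nl}$. Hence
\begin{equation}\label{F}
\begin{aligned}
F^{ij}_{kl}={}&(p_{ji}p_{kj}-p_{kl}p_{li})K_{ik}K'_{jl}+p_{ki}\big(X_{ij}K_{jk}K'_{il}-X_{kl}K'_{jk}K_{il}\big)\\
&+\delta_{jk}p_{ji}T^j_{il}-\delta_{il}p_{ki}T'^{\,i}_{jk}+\delta_{ik}\big(X_{ij}T^i_{jl}-X_{kl}T'^{\,i}_{jl}\big).
\end{aligned}
\end{equation}
In the twisted case $M^{ab}_{cd}=p_{bc}K_{ac}K'_{bd}+Z_{bc}K_{ab}K'_{cd}$. Hence
\begin{equation}\label{tF}
\begin{aligned}
F^{ab}_{cd}={}&(p_{ab}p_{ac}-p_{bd}p_{cd})K_{bc}K'_{ad}+p_{bc}\big(X_{ab}K_{ac}K'_{bd}-X_{cd}K'_{ac}K_{bd}\big)\\
&+Z_{bc}\big(X_{ab}K_{ab}K'_{cd}-X_{cd}K'_{ab}K_{cd}\big)+p_{ab}Z_{ac}K_{ba}K'_{cd}-p_{cd}Z_{bd}K'_{ab}K_{dc}.
\end{aligned}
\end{equation}

The \emph{block} $(ij|kl)$ is the submatrix of $F$ with rows $(i,j),(j,i)$ and columns $(k,l),(l,k)$. It has one or two rows and one or two columns.

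\begin{lemma}\label{L:block}
If one row or one column of a block vanishes identically, then so does the block.
\end{lemma}

\begin{proof}
The matrix $S=\cR(0)$ satisfies $S^2=\om S+1$, and $\cR(x)=S+\om x/(1-x)$. So $\cR(x)\cR(x^{-1})$ is a scalar, and therefore $\cR(\frac vu)F=-F'\cR(\frac uv)$. In components,
\[
p_{ji}F^{ji}_{kl}+\rho_{ij}(\tfrac vu)F^{ij}_{kl}=-p_{kl}F'^{\,ij}_{lk}-X_{kl}F'^{\,ij}_{kl}.
\]
If $F^{ij}_{kl}=0$, it follows that $F^{ji}_{kl}=0$ if and only if $F^{ij}_{lk}=0$. This gives both claims.
\end{proof}

\section{Solutions of the untwisted and twisted reflection equations}\label{sec:3}

\subsection{Equivalence of solutions}

A \emph{rotation} of the pair $(p,K)$ is the following operation. For \eqref{RE}, multiply both the first row and the first column of $K$ by $u^{-1}$. For \eqref{tRE}, multiply the first row by $u$ and the first column by $u^{-1}$. Then make the first index the last one, in both $K$ and $p$.

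\begin{lemma}\label{L:symm}
The following operations permute the components of $F$ and multiply them by nonzero factors (after a substitution of variables in the last case).
\begin{enumerate}
\item Multiplication of $K$ by a nonzero scalar function.
\item Rotation.
\item For \eqref{RE}, transposition of $K$ and $p$. It takes the block $(ij|kl)$ to $(kl|ij)$.
\item For \eqref{tRE}, the \emph{reversal} $K_{ij}\mapsto K_{\bar\jmath\bar\imath}$, $p_{ij}\mapsto p_{\bar\imath\bar\jmath}$, where $\bar\imath=N+1-i$. It takes $(ab|cd)$ to $(\bar c\bar d|\bar a\bar b)$.
\item For \eqref{tRE}, the substitution $K_{ij}(u)\mapsto\xi_i\xi_j\eps_jK_{ij}(\eta u)$, $p_{ij}\mapsto t\eps_i\eps_jp_{ij}$, $q\mapsto tq$, where $\xi_i\in\C^\times$ and $\eps_i,\eta,t\in\{\pm1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear. For (ii) put $n_i=\delta_{i1}$. Making $1$ the last index multiplies $\rho_{ij}(x)$ by $x^{n_j-n_i}$. Then every term of \eqref{F} is multiplied by $u^{-n_i-n_k}v^{-n_j-n_l}$, and every term of \eqref{tF} by $u^{n_b-n_c}v^{n_a-n_d}$. In (iii), $F$ is replaced by $-F^{\rm t}$. In (iv), $F^{ab}_{cd}$ is replaced by $-F^{\bar d\bar c}_{\bar b\bar a}$. In (v), the signs $t$ and $\eta$ only change the signs of $R$ and of $(u,v)$, and the other parameters multiply $F^{ab}_{cd}$ by $\xi_a\xi_b\xi_c\xi_d\eps_b\eps_d$.
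\end{proof}

\begin{defn}
Two pairs $(p,K)$ are \emph{equivalent} if they are related by operations (i) and (ii). We usually omit $p$ from the notation. Since $N$ rotations multiply $K$ by a scalar function, we may also rotate backwards.
\end{defn}

\begin{defn}
An \emph{arrow} of $K$ is a pair $(i,k)$ with $i\ne k$ and $K_{ik}\ne0$. Its \emph{chord} is the set $\{i,k\}$, and $i,k$ are its \emph{ends}. Two disjoint chords \emph{cross} if their ends alternate. We call $K$ \emph{compatible with $p$} if $q_i=q_k$ for every chord $\{i,k\}$, and
\[
p_{ij}p_{jk}p_{kl}p_{li}=1
\]
for any two disjoint chords $\{i,k\}$ and $\{j,l\}$.
\end{defn}

Crossing and compatibility are preserved by equivalence.

\subsection{Untwisted reflection equation}

Put $w=u-u^{-1}$.

\begin{thrm}\label{T:K}
Let $p$ be non-resonant. Then $K$ solves \eqref{RE} if and only if it is compatible with $p$ and is equivalent to a matrix of one of the following two forms, with $\al,\be\in\C$.

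The first form is
\begin{equation}\label{KS}
\begin{aligned}
(\be+\al u^{-1})I+w\Big(&\sum_{i\le r}\big(\al E_{ii}+h_iE_{i,s+1-i}+\ka h_i^{-1}E_{s+1-i,i}\big)\\
&+\la\sum_{r<i\le s-r}E_{ii}+\mu u^{-1}\sum_{i>s}E_{ii}\Big),
\end{aligned}
\end{equation}
where $2\le2r\le s\le N$, $h_i\in\C^\times$ and $\la(\la-\al)=\mu(\mu+\be)=\ka\ne0$.

The second form is
\begin{equation}\label{KT}
(\be+\al u^{-1})I+w\Big(\al\sum_{i\le m}E_{ii}+H\Big),
\end{equation}
where $0\le m\le N$ and $H$ is a constant matrix with zero diagonal. Each arrow of $H$ has exactly one end in $\{1,\dots,m\}$, and any two distinct arrows $(i,k)$, $(j,l)$ have disjoint chords and satisfy $(i-j)(k-l)<0$.

The only non-invertible matrices among these are those of the form \eqref{KT} with $\al=\be=0$.
\end{thrm}

\begin{rmk}\label{R:RV}
The matrices \eqref{KS} are the symmetric solutions of \cite{RV}, up to rotation and diagonal conjugation. In \eqref{KT} the arrows above the diagonal are nested, and so are those below it, but an upper arrow may cross a lower one. This happens in \eqref{ex}, where $m=2$ and $H=E_{24}+E_{31}$.

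No two chords cross in the solutions of \cite[Thm.~3.6]{RV}, and the equivalences used there preserve crossings. That theorem therefore omits \eqref{ex}, and similar solutions for every $N\ge4$. The gap is in Step 5 of its proof, which excludes crossings by an argument that needs both entries on each chord to be nonzero. The constant limits of the omitted solutions do appear in \cite{Mu}. The case $\al=\be=0$ of \eqref{ex} shows that the list of non-invertible solutions proposed in \cite[Rmk.~3.11]{RV} is also incomplete.
\end{rmk}

\begin{proof}[Proof of Theorem \ref{T:K}]
After Step 1 we translate each group of blocks into an equivalent condition on $K$, so both implications are proved together.

\step{Step 1: Distinct chords of a solution are disjoint.}

For distinct $i,k,l$, formula \eqref{F} gives
\[
p_{ik}F^{ii}_{kl}=(X_{ii}+q_i-t_{ikl})K_{ik}K'_{il}-X_{kl}K'_{ik}K_{il}.
\]
The first coefficient vanishes at $u/v=(t_{ikl}-q_i)/(t_{ikl}-q_i^{-1})$, which lies in $\C\setminus\{0,1\}$ by \eqref{nonres}. Hence $K_{ik}K_{il}=0$. So each row has at most one nonzero off-diagonal entry, and by transposition so does each column. If $(i,j)$ is an arrow and $k\ne i,j$, then $F^{ii}_{ki}=-p_{ki}Y_{ij}K'_{ij}K_{jk}$, so $K_{jk}=0$. This proves the claim.

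From now on assume that distinct chords are disjoint, as they are in \eqref{KS} and \eqref{KT}. Let $\si$ be the involution that exchanges the ends of each chord and fixes the other indices.

\step{Step 2: The off-diagonal entries.}

Consider first the blocks $(ij|kl)$ with $\{i,j\}\cap\{k,l\}=\emptyset$. We have $F^{ii}_{kk}=p_{ki}(q_i-q_k)K_{ik}K'_{ik}$. The blocks with exactly three distinct indices vanish. For four distinct indices only the first line of \eqref{F} is present, and at most one of $K_{ik}K_{jl}$ and $K_{jk}K_{il}$ is nonzero. So these blocks vanish if and only if $K$ is compatible with $p$ and
\begin{equation}\label{ratio}
K_{il}/K_{jk}\in\C^\times u^{[i<j]-[k<l]}
\end{equation}
for any two arrows $(i,l)$, $(j,k)$ with disjoint chords. Next,
\[
F^{ii}_{ii}=(q_i+X_{ii})\,Y_{i\si(i)}\big(K_{i\si(i)}K'_{\si(i)i}-K'_{i\si(i)}K_{\si(i)i}\big).
\]
These components vanish if and only if \eqref{ratio} also holds for pairs of opposite arrows. In that case \eqref{F} gives $F^{ij}_{ij}=0$ for all $i,j$.

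By \eqref{ratio}, the nonzero off-diagonal entries of a solution are monomials up to a common factor, and their degrees differ by at most one. Suppose that two degrees $n$ and $n+1$ occur. A rotation lowers by one the degrees on at most one chord and fixes the other degrees, and $N$ rotations lower every degree by two. Rotate until, for the first time, no entry has degree $n+1$. Just before the last rotation all degrees were $n$ or $n+1$, and that rotation affected only entries of degree $n+1$. So all degrees now equal $n$.

We may therefore assume that the off-diagonal part of $K$ is $wH$ with $H$ constant. Condition \eqref{ratio} then says that
\begin{equation}\label{decr}
(i-j)(k-l)<0\quad\text{for any two distinct arrows }(i,k),\ (j,l).
\end{equation}
Call the smaller end of a chord \emph{low} and the larger one \emph{high}. By \eqref{decr}, every low end is smaller than every high end. If $H\ne0$, we rotate further until $1$ is a low end; this does not affect the off-diagonal entries. We then let $s$ be the largest high end.

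\step{Step 3: The blocks $(ij|jl)$ with $i\ne l$.}

Since the chords are disjoint, such a block vanishes unless $(i,l)$ is an arrow. Let $(i,l)$ be an arrow with $i<l$, and put $d_j=K_{jj}$ and $D_j=d_j/w$. We have $F^{ij}_{lj}=0$ for $j\ne i,l$. By Lemma \ref{L:block} it remains to impose $F^{ij}_{jl}=0$ for $j\ne i$, and $F^{ii}_{li}=0$. These equations read
\begin{gather}
X_{ij}D_j-X_{jl}D'_j+Y_{ji}D_i+Y_{jl}D'_l=0\qquad(j\ne i),\label{B}\\
X_{ii}D'_i-X_{li}D_i-Y_{ii}D'_i-Y_{il}D_l=0.\label{B0}
\end{gather}
For $j=l$, equation \eqref{B} can be written as
\[
v\,d'_l=(D_i-D_l)+v\,(uD_l-u^{-1}D_i).
\]
This holds if and only if the two brackets are constants $\al$ and $\be$, that is,
\begin{equation}\label{ends}
d_i=\be+\al u,\qquad d_l=\be+\al u^{-1}.
\end{equation}
Subtract the equation for $j=l$ from the other equations \eqref{B}. They then say that $(D_j-D_i)/u$ is constant if $j<i$, that $D_j-D_l$ is constant if $i<j<l$, and that $u(D_j-D_l)$ is constant if $j>l$. Thus
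\begin{equation}\label{others}
d_j\in\begin{cases}d_i+\C uw&\text{if }j<i,\\ d_l+\C w&\text{if }i<j<l,\\ d_l+\C u^{-1}w&\text{if }j>l.\end{cases}
\end{equation}
Equation \eqref{B0} is obtained from the form that \eqref{B} takes for $j<i$ by putting $D_j=D_i$ and interchanging $u$ and $v$. So it also holds. By Lemma \ref{L:symm}(iii), an arrow $(l,i)$ with $i<l$ gives the same conditions \eqref{ends} and \eqref{others}.

These conditions imply $d_1(\pm1)=\be\pm\al$, so $\al$ and $\be$ do not depend on the chord. Put $f_0=\be+\al u^{-1}$. Every $j\le s$ lies weakly between the ends of some chord. Hence, for $H\ne0$, the blocks of this step all vanish if and only if
\begin{equation}\label{cj}
d_j=f_0+c_jw\quad(j\le s),\qquad d_j=f_0+c_ju^{-1}w\quad(j>s),
\end{equation}
where the $c_j$ are constants such that
\begin{equation}\label{cj2}
c_j=\al\ \text{ if $j\le$ some low end},\qquad c_j=0\ \text{ if some high end}\le j\le s.
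\end{equation}

\step{Step 4: The remaining equations, and diagonal solutions.}

By Step 2 and Lemma \ref{L:block}, only the equations $F^{ij}_{ji}=0$ with $i<j$ remain. Put $y=uv$ and $\ka_i=H_{i\si(i)}H_{\si(i)i}$, so that $\ka_i=0$ if $\si(i)=i$. For functions $f,g$ define
\[
\Phi(f,g)=\frac{1-y}{v-u}\,(u\,gf'-v\,g'f)+ff'-y\,gg'.
\]
By compatibility $(q_i-q_j)K_{ij}=0$, so the remaining equations are
\begin{equation}\label{A}
\Phi(d_i,d_j)+ww'\big(y^{[j\le\si(i)]}\ka_i-y^{[i\le\si(j)]}\ka_j\big)=0\qquad(i<j).
\end{equation}

Suppose $H=0$. If one $d_i$ is zero, \eqref{A} shows that all are zero. Otherwise put $f=d_i/d_j$. We have
\[
(v-u)\,\Phi(f,1)=u(f-1)(v^2-f')-v(f'-1)(u^2-f).
\]
So \eqref{A} says that $u(f-1)$ and $u^2-f$ are proportional, that is,
\[
f=\frac{\be_{ij}+\al_{ij}u}{\be_{ij}+\al_{ij}u^{-1}}\quad\text{for some }(\al_{ij},\be_{ij})\ne(0,0).
\]
In particular the matrices \eqref{KT} with $H=0$ are solutions. Conversely, such an $f$ vanishes at $u=0$ to order $0$, $1$ or $2$. Order $0$ forces $f=1$, and order $2$ forces $f=u^2$. Normalizing $d_N=1$, we see that the diagonal is $(u^2,\dots,u^2,f,\dots,f,1,\dots,1)$ for one such $f$, where some groups may be empty. Rotating the first group to the end gives \eqref{KT} with $H=0$.

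\step{Step 5: Non-diagonal solutions.}

For any function $f$ and constants $c,\tilde c$, direct expansion gives
\begin{gather*}
\Phi(f,f+cw)=-c\,y\,ww'\Big(\frac{f'-f}{v-u}+c\Big),\\
\Phi(f,f+cu^{-1}w)=-c\,ww'\Big(\frac{vf'-uf}{v-u}+c\Big),\\
\Phi(f+cw,f+\tilde cu^{-1}w)=\Phi(f+cw,f)+\Phi(f,f+\tilde cu^{-1}w).
\end{gather*}
With \eqref{cj}, the equations \eqref{A} therefore become
\begin{align*}
(c_j-c_i)(\al-c_i-c_jy)+y^{[j\le\si(i)]}\ka_i-y^{[i\le\si(j)]}\ka_j&=0&&(i<j\le s),\\
c_i(c_i-\al)+\ka_i-c_j(c_j+\be)&=0&&(i\le s<j),\\
(c_j-c_i)\big(c_i+(c_j+\be)y\big)&=0&&(s<i<j).
\end{align*}
These have degree at most one in $y$. At $y=1$ they say that, for some constant $\ka$,
\begin{equation}\label{kap}
c_j(c_j-\al)+\ka_j=\ka\quad(j\le s),\qquad c_j(c_j+\be)=\ka\quad(j>s).
\end{equation}
Given \eqref{kap}, they are equivalent to
\begin{equation}\label{rest}
\begin{aligned}
c_j(c_j-c_i)&=[j\le\si(i)]\ka_i-[i\le\si(j)]\ka_j&&(i<j\le s),\\
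c_i(c_j-c_i)&=0&&(s<i<j).
\end{aligned}
\end{equation}
By \eqref{cj2} and \eqref{kap}, $\ka_j=\ka$ at every end $j$.

Let $\ka\ne0$. Then every chord carries both arrows, so the chords are nested by \eqref{decr}. A fixed point $j\le s$ of $\si$ has $c_j\ne0,\al$ by \eqref{kap}. By \eqref{cj2} it lies above all low ends and below all high ends. Hence the chords are $\{i,s+1-i\}$ for $i\le r$, for some $r$. By \eqref{rest}, $c_j$ takes a single value $\la$ for $r<j\le s-r$ and a single value $\mu$ for $j>s$. If one of these ranges is empty, choose for $\la$ or $\mu$ any root of the corresponding quadratic equation. This gives \eqref{KS}.

Conversely, \eqref{KS} satisfies \eqref{cj2}, \eqref{kap} and \eqref{rest}. Indeed, both sides of the first line of \eqref{rest} equal $\ka$ when $i\le r<j\le s-r$, and both vanish otherwise.

Let $\ka=0$. Then every chord carries only one arrow. By \eqref{kap}, $c_j\in\{0,\al\}$ for $j\le s$ and $c_j\in\{0,-\be\}$ for $j>s$. So \eqref{cj2} and \eqref{rest} hold if and only if
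\[
(c_1,\dots,c_s)=(\al,\dots,\al,0,\dots,0),\qquad(c_{s+1},\dots,c_N)=(0,\dots,0,-\be,\dots,-\be),
\]
where the break in the first sequence separates the low ends from the high ends. Now $f_0-\be u^{-1}w=u^{-2}(\be+\al u)$. Rotating the last group of indices back to the front gives \eqref{KT}. Every matrix \eqref{KT} with $H\ne0$ arises in this way.

Finally, \eqref{KT} has determinant $(\be+\al u)^m(\be+\al u^{-1})^{N-m}$. The matrix \eqref{KS} is a direct sum of nonzero scalars and of $2\times2$ matrices with determinant $(\be+\al u)(\be+\al u^{-1})-\ka w^2\ne0$. This proves the last assertion.
\end{proof}

\begin{crl}\label{C:Bax}
Let $p$ be non-resonant. Every solution of \eqref{RE} is equivalent to the Baxterization, in the sense of \cite{IO,KM}, of a solution $G$ of the constant reflection equation for $\cR(\infty)$. It is given by one of the formulas
\[
(G-\nu u^{-1}I)(G-\nu uI)^{-1},\qquad\qquad(\be+\al u^{-1})I+wG\quad\text{with }G^2=\al G.
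\]
In the graded case with $q^4\ne1$, the solutions of \eqref{RE} are exactly the even matrices that solve \eqref{RE} for the Bazhanov--Jimbo matrix.
\end{crl}

\begin{proof}
For $K$ given by \eqref{KS} or \eqref{KT}, put $G=\lim_{u\to\infty}u^{-1}K(u)$. Divide \eqref{RE} by $uv$ and let first $u$ and then $v$ tend to infinity. This shows that $G$ solves the constant equation. For \eqref{KT} we get the second formula.

For \eqref{KS}, put $\nu=-\be-\mu$, so that $\nu(\nu+\be)=\ka$. We have $G^2=\al G+\ka$ on the first $s$ coordinates and $G=0$ on the others. On each of the two parts one finds
\[
\nu\,(G-\nu u)K=(\ka+\al\nu u-\nu^2u^2)(G-\nu u^{-1}),
\]
which gives the first formula.

The list \eqref{KS}, \eqref{KT} does not depend on $p$ or $q$. In the graded case with $q^4\ne1$, the first compatibility condition says that $K$ is even, and the second follows from it. For the Bazhanov--Jimbo matrix both conditions are void.
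\end{proof}

\begin{rmk}
Condition \eqref{nonres} cannot be dropped. If $N=3$ and $q_1=q_2=q_3=t_{123}$, then \eqref{F} shows that $E_{12}+E_{13}$ is a solution. The $R$-matrix of the multi-species exclusion process is resonant; see \cite{CFRV} for solutions in that case. We do not classify the solutions for resonant $p$.
\end{rmk}

\subsection{Twisted reflection equation}

In this subsection $p$ is of sign type. In each term of \eqref{tF}, the indices of the two entries of $K$ are together exactly $a,b,c,d$. So $K$ is a solution if and only if all its principal submatrices of size at most four are solutions. Moreover, adjoining a zero row and the corresponding zero column to a solution gives a solution. We may therefore delete every index whose row and column both vanish. We call $K$ \emph{reduced} if there is no such index.

\begin{thrm}\label{T:tK}
Let $p$ be of sign type. The solutions of \eqref{tRE} are the extensions by zero of reduced solutions on subsets of $\{1,\dots,N\}$. A reduced matrix of size $n\ge1$ is a solution if and only if it is equivalent to one of the following, where $\xi_i\in\C^\times$ and $\eta=\pm1$.
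\begin{enumerate}
\item Suppose $n\ge2$ and there are signs $t,\eps_1,\dots,\eps_n$ with $p_{ij}=t\eps_i\eps_j$ for all $i\ne j$. The matrix is
\begin{equation}\label{KO}
\sum_{i<j}\xi_i\xi_j\big(\eps_jE_{ij}+\eta u\,\eps_iE_{ji}\big)+\sum_i\eps_i\xi_i^2\,\frac{1+\eta tq_iu}{1+tq_i}\,E_{ii}.
\end{equation}
\item Suppose that, for some $Q\in\{q,-q^{-1}\}$, the indices are partitioned into singletons $\{i\}$ with $q_i=Q$ and pairs $\{i,i+1\}$ with $q_i=q_{i+1}=-Q^{-1}$. The matrix is
\begin{equation}\label{KD}
\sum_{\{i\}}\xi_iE_{ii}+\sum_{\{i,i+1\}}\xi_i\big(E_{i,i+1}+p_{i,i+1}Q\,E_{i+1,i}\big),
\end{equation}
provided that it is compatible with $p$.
\item Suppose $n=2k$. The matrix is
\begin{equation}\label{KA}
\sum_{i\le k}\xi_i\big(E_{i,i+k}+\eta\,p_{i,i+k}\,u\,E_{i+k,i}\big),
\end{equation}
provided that it is compatible with $p$.
\item Suppose $n=2$ and $q_1=q_2=Q$. The matrix is
\begin{equation}\label{KB}
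\begin{pmatrix}\ga_1(1-Q^2u^2)&\ga_3-\ga_4Qu\\ p_{12}u(\ga_4-\ga_3Qu)&\ga_2(1-Q^2u^2)\end{pmatrix},
\end{equation}
with $\ga_i\in\C$ and $(\ga_3,\ga_4)\ne(0,0)$.
\end{enumerate}
Every reduced solution is invertible.
\end{thrm}

For the Bazhanov--Jimbo matrix, \eqref{KO} is the solution of \cite{Gan}, the two extreme cases of \eqref{KD} are those of \cite{MRS}, \eqref{KA} appears in \cite{RV}, and \eqref{KB} corresponds to the solution of \cite{dVGR}. In the graded case, the constant matrices \eqref{KD} and the leading coefficients of the other families at $u=\infty$ are among the constant solutions of \cite{AM}.

The proof uses three lemmas, for two, three and four indices.

\begin{lemma}\label{L:2}
Let $N=2$. Put $f=K_{12}$, $\bar f=p_{12}K_{21}$ and
\[
\phi_Q=f+Q\bar f,\qquad\psi_Q=Quf+u^{-1}\bar f.
\]
Then $K$ solves \eqref{tRE} if and only if one of the following holds:
\begin{enumerate}
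\item $q_1=q_2=Q$, and $K_{11},K_{22},\phi_Q,\psi_Q$ are proportional;
\item $q_1\ne q_2$ and $f=\bar f=K_{11}K_{22}=0$;
\item $q_1\ne q_2$, $f\ne0$, $\bar f=\eta uf$ and $K_{ii}=c_i(1+\eta q_iu)f$, where $\eta=\pm1$ and the $c_i$ are constants with $\om c_1c_2=p_{12}$.
\end{enumerate}
For a solution, $f=0$ if and only if $\bar f=0$. If $K_{ii}\ne0$, then for some constants $\ga^\pm$
\begin{equation}\label{poles}
(f,\bar f)=K_{ii}\sum_{\eta=\pm1}\frac{\ga^\eta}{1+\eta q_iu}\,(1,\eta u).
\end{equation}
In particular, $f/K_{ii}$ is never a nonzero monomial.
\end{lemma}

\begin{proof}
The components $F^{ii}_{ii}$ vanish, and $F^{11}_{12}=0$ if $K_{11}=0$. If $K_{11}=1$ and $Q=q_1$, then
\[
F^{11}_{12}=\frac{\om uv}{(v-u)(uv-1)}\Big(\big(Qv-\tfrac1{Qv}\big)f'-\psi_Q+\tfrac1{Qv}\phi_Q\Big).
\]
Since $(Qu-\frac1{Qu})f=\psi_Q-\frac1{Qu}\phi_Q$ identically, this vanishes if and only if $\phi_Q$ and $\psi_Q$ are constant. A rotation interchanges $\phi_Q$ and $\psi_Q$ up to a sign, the reversal fixes them, and both operations interchange the two indices. Hence the blocks $(ii|12)$ and $(12|ii)$ vanish if and only if
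\begin{equation}\label{star}
\phi_{q_i},\psi_{q_i}\in\C K_{ii}\quad\text{whenever }K_{ii}\ne0.
\end{equation}
Solving for $f$ and $\bar f$ shows that \eqref{star} is equivalent to \eqref{poles}.

Next, $F^{12}_{21}$ and $F^{21}_{12}$ are nonzero multiples of $W_{q_2}$ and $W_{q_1}$ respectively, where
\begin{align*}
W_Q&=(Quv-Q^{-1})(uf\bar f'-vf'\bar f)+(v-u)(\bar f\bar f'-uvff')\\
&=Q^{-1}uv\,(\phi'_Q\psi_Q-\phi_Q\psi'_Q).
\end{align*}
Up to rotation and Lemma \ref{L:block}, the only other components are
\begin{align*}
p_{12}F^{12}_{12}&=X_{12}(K_{11}K'_{22}-K'_{11}K_{22})+p_{12}(q_1-q_2)\bar ff',\\
F^{11}_{22}&=p_{12}(q_1-q_2)ff'+Z_{12}\big((X_{11}+q_1)K_{11}K'_{22}-(X_{11}+q_2)K'_{11}K_{22}\big).
\end{align*}
If $q_1=q_2$, all these conditions together are equivalent to (i).

Let $q_1\ne q_2$. Then $W_{q_1}=W_{q_2}=0$ if and only if $\bar f=\eta uf$ with $\eta=\pm1$. If $f=0$, then $F^{12}_{12}=0$ makes $K_{11}$ and $K_{22}$ proportional, and $F^{11}_{22}=0$ gives (ii). If $f\ne0$, then $F^{12}_{12}=0$ forces $K_{11}K_{22}\ne0$, and \eqref{star} gives $K_{ii}=c_i(1+\eta q_iu)f$. Using $q_1+q_2=\om$ and $q_1q_2=-1$, we find that $F^{12}_{12}$ and $F^{11}_{22}$ are nonzero multiples of $\om c_1c_2-p_{12}$. The forms (ii) and (iii) are stable under rotation, so they also satisfy $F^{22}_{11}=0$.

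Finally, $W_Q=0$ shows that $f=0$ if and only if $\bar f=0$.
\end{proof}

\begin{lemma}\label{L:3}
Let $N=3$ and suppose that the principal $2\times2$ submatrices of $K$ are solutions. Put $Q=q_1$, $t=t_{123}$, $f=K_{23}$ and $\bar f=p_{23}K_{32}$.
\begin{enumerate}
\item If $K_{11}=0$, then $F^{11}_{23}=0$ if and only if $K_{12}K_{13}=0$.
\item If $K_{11}=1$ and $K_{12}K_{13}=0$, then $F^{11}_{23}=0$ if and only if $f$ is constant and $\bar f=Qf$.
\item If $K_{11}=1$ and $K_{12}K_{13}\ne0$, then $F^{11}_{23}=0$ if and only if, for a sign $\eta$ and constants $\ga,\ga_2,\ga_3$,
\[
K_{1j}=\frac{\ga_j}{1+\eta Qu}\ \ (j=2,3),\qquad f=\ga+\frac h{1+\eta Qu},\qquad\bar f=Q\ga+\frac{\eta uh}{1+\eta Qu},
\]
where $h=p_{12}\ga_2\ga_3/(Q+t)$. In this case $p_{1j}K_{j1}=\eta uK_{1j}$ for $j=2,3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $k_j=K_{1j}$. Since $\om=(Q-t)(Q+t)/Q$, the equation $F^{11}_{23}=0$ reads
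\begin{equation}\label{V}
\frac{(Qv-Q^{-1}u)K_{11}f'-K'_{11}\big(\om uf+(v-u)\bar f\big)}{uv-1}=p_{12}\Big(u\,k'_2k_3-\frac{Qv+tu}{Q+t}\,k_2k'_3\Big).
\end{equation}
For (i), restrict \eqref{V} to the line $Qv+tu=0$.

In (ii) the right-hand side is zero. For fixed $u$, the equation expresses $f(v)$ as a fractional linear function whose only possible pole is $v=Q^{-2}u$. As $u$ is arbitrary, $f$ is constant. The equation then reduces to $\bar f=Qf$.

In (iii), \eqref{poles} gives $k_j=\sum_\eta\ga_j^\eta/(1+\eta Qu)$. Multiply \eqref{V} by $1+\eta Qv$ and let $v\to-\eta/Q$. The factor $(Qv-Q^{-1}u)/(uv-1)$ tends to $\eta$, so the limit of the left-hand side is independent of $u$. Hence
\[
u\,\ga_2^\eta\,k_3-\frac{tu-\eta}{Q+t}\,\ga_3^\eta\,k_2
\]
is constant. Its residue at $u=\eta/Q$ must vanish, which gives
\[
(Q+t)\,\ga_2^\eta\ga_3^{-\eta}=(t-Q)\,\ga_2^{-\eta}\ga_3^\eta\qquad(\eta=\pm1).
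\]
Since $(Q+t)^2\ne(Q-t)^2$, we get $\ga_2^+\ga_3^-=\ga_2^-\ga_3^+=0$. So $k_2$ and $k_3$ have the stated form with a common sign $\eta$, and \eqref{poles} gives the formula for $K_{j1}$.

For the stated $f$ and $\bar f$ with $\ga=0$, both sides of \eqref{V} are equal to
\[
\frac{hQ(u-v)}{(1+\eta Qu)(1+\eta Qv)}.
\]
Equation \eqref{V} is affine in $(f,\bar f)$, and its homogeneous part was solved in (ii). This proves (iii).
\end{proof}

\begin{lemma}\label{L:4}
Let $N=4$. Suppose that $K$ has zero diagonal and exactly two chords, which are disjoint, and that its principal $2\times2$ submatrices are solutions. If the chords are $\{1,2\}$ and $\{3,4\}$, then $K$ is a solution if and only if it is a scalar multiple of a compatible matrix \eqref{KD} without singletons. If the chords cross, then $K$ is a solution if and only if it is a scalar multiple of a compatible matrix \eqref{KA}.
\end{lemma}

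\begin{proof}
By Lemma \ref{L:2}, each chord carries both arrows and its two ends have the same $q_i$. Only the blocks with four distinct indices need to be considered. If $\{a,b\}$ and $\{c,d\}$ are the chords, with their ends in either order, then
\begin{equation}\label{two}
\begin{aligned}
F^{ac}_{bd}&=p_{bc}\big(X_{ac}K_{ab}K'_{cd}-X_{bd}K'_{ab}K_{cd}\big),\\
F^{ac}_{db}&=(p_{ac}p_{ad}-p_{bc}p_{bd})K_{cd}K'_{ab}.
\end{aligned}
\end{equation}
These vanish if and only if $K$ is compatible and $K_{ab}/K_{cd}\in\C^\times u^{[b<d]-[a<c]}$. The blocks $(ab|cd)$ and $(cd|ab)$ remain. They are exchanged by rotations that preserve the two claimed forms, so it suffices to treat one of them.

Let the chords be $\{1,2\}$ and $\{3,4\}$. We may take all entries constant, with $p_{12}K_{21}=\la K_{12}$ and $p_{34}K_{43}=\tilde\la K_{34}$. Lemma \ref{L:2}(i) forces $\la=-q_1^{-1}$ and $\tilde\la=-q_3^{-1}$. Up to nonzero factors, $F^{12}_{34}$ is $\la-\tilde\la$ and $F^{12}_{43}$ is $\la\tilde\la-\om\tilde\la-1$. Both vanish exactly when $q_1=q_3$.

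Let the chords be $\{1,3\}$ and $\{2,4\}$. We may take $K_{13}$ and $K_{24}$ constant, with $p_{13}K_{31}=\eta uK_{13}$ and $p_{24}K_{42}=\tilde\eta uK_{24}$ for constants $\eta,\tilde\eta$. Lemma \ref{L:2}(i) forces $\eta^2=\tilde\eta^2=1$. Up to nonzero factors, $F^{13}_{24}$ is $\eta-\tilde\eta$ and $F^{13}_{42}$ is $\eta\tilde\eta-1$. Both vanish exactly when $\eta=\tilde\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:tK}]
$(\Longleftarrow)$ The principal $2\times2$ submatrices of all four families satisfy Lemma \ref{L:2}. This settles \eqref{KB}. For \eqref{KA} and \eqref{KD}, the only other components that can be nonzero involve two chords, or a singleton and a chord. Two chords are covered by Lemma \ref{L:4}.

Consider a singleton $a$ and a pair $\{c,d\}$ in \eqref{KD}, with $c<d$. Rotate $a$ to the front; this changes none of the three entries involved. The block $(aa|cd)$ vanishes by Lemma \ref{L:3}(ii), and $(cd|aa)$ vanishes by reversal. Also $F^{ac}_{da}=0$ and
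\[
F^{ac}_{ad}=p_{ac}X_{ac}(K_{aa}K'_{cd}-K'_{aa}K_{cd})=0,
\]
and likewise with $c$ and $d$ interchanged. So \eqref{KD} is a solution.

For \eqref{KO}, Lemma \ref{L:symm}(v) reduces us to the case $p_{ij}=1$ $(i\ne j)$ with
\[
K_{ij}=u^{[i>j]}\quad(i\ne j),\qquad K_{ii}=1+(u-1)\theta_i,\qquad\theta_i=\frac{q_i}{1+q_i}.
\]
This form is stable under rotation and reversal. The blocks $(aa|cd)$ and $(cd|aa)$ with distinct $a,c,d$ vanish by Lemma \ref{L:3}(iii). In the remaining blocks we may assume that $a$ is the smallest index. For distinct $a,b,d$, the terms of $F^{ab}_{da}$ cancel in pairs, and
\[
F^{ab}_{ad}=\om u\big([b>d]-\theta_a\big)+u\big(q_a-1-\om[b>d]\big)=0,
\]
because $\om\theta_a=q_a-1$. For distinct $a,b,c,d$ put $i=[c>d]$ and $j=[b>d]$. Then
\[
F^{ab}_{cd}=\om u\Big(\frac{v^j-u^{j-i}v^i}{v-u}+\frac{v^i-u^{j-i}v^j}{uv-1}\Big),
\]
which is zero for all four values of $(i,j)$. So \eqref{KO} is a solution.

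$(\Longrightarrow)$ Let $K$ be a reduced solution. Let $\Gamma$ be the graph on $\{1,\dots,n\}$ whose edges are the chords of $K$. By Lemma \ref{L:2}, each chord carries both arrows.

\step{Step 1: Every connected component of $\Gamma$ is a complete graph.}

Suppose that $a$ has two neighbours $c$ and $d$. Rotate $a$ to the front. Lemma \ref{L:3}(i) gives $K_{aa}\ne0$, and Lemma \ref{L:3}(iii) gives $K_{cd}\ne0$, since $h\ne0$. This proves the claim. It also shows that all diagonal entries are nonzero on a component with at least three vertices.

\step{Step 2: If $\Gamma$ is connected, then $K$ is in the list.}

For $n=1$ we have \eqref{KD}. For $n=2$, case (i) of Lemma \ref{L:2} gives \eqref{KB} and case (iii) gives \eqref{KO}. Let $n\ge3$ and normalize $K_{11}=1$.

Apply Lemma \ref{L:3}(iii) to the triples $1<c<d$. The sign $\eta$ is the same for all of them, since it is determined by any one entry $K_{1j}$. Rotating $c$ to the front does not change $K_{cd}$ or $K_{dc}$. So the last statement of that lemma, applied at $c$, gives $K_{dc}=\pm uK_{cd}$. Evaluating at $u=0$ shows that $\ga=0$. Multiply $K$ by $1+\eta q_1u$ and use \eqref{star}. We obtain nonzero constants $\ga_{ij}$ and $c_i$ such that
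\[
K_{ij}=\ga_{ij},\qquad K_{ji}=\eta p_{ij}u\,\ga_{ij}\quad(i<j),\qquad K_{ii}=c_i(1+\eta q_iu).
\]
This form is stable under rotation.

For $a<b<c<d$, formula \eqref{tF} now gives
\[
F^{ab}_{cd}=(p_{ab}p_{ac}-p_{bd}p_{cd})\ga_{bc}\ga_{ad}.
\]
Hence $t_{abc}=t_{bcd}$. By rotation, all four triples in $\{a,b,c,d\}$ have the same sign $t_{ijk}$. So $t_{ijk}=t$ is independent of the triple. With $\eps_1=1$ and $\eps_j=tp_{1j}$ for $j>1$, we get $p_{ij}=t\eps_i\eps_j$ for all $i\ne j$.

By Lemma \ref{L:symm}(v) we may now assume $p_{ij}=1$ for $i\ne j$, and $\eta=1$. Put $\ga_{ji}=\ga_{ij}$. The formula for $h$ in Lemma \ref{L:3}(iii), applied after any rotation, gives
\[
c_a(1+q_a)\,\ga_{cd}=\ga_{ac}\ga_{ad}\qquad\text{for all distinct }a,c,d.
\]
Choose $\xi_1$ with $\xi_1^2=c_1(1+q_1)$ and put $\xi_j=\ga_{1j}/\xi_1$ for $j>1$. The case $a=1$ gives $\ga_{cd}=\xi_c\xi_d$, and the other cases then give $c_a(1+q_a)=\xi_a^2$. Undoing the changes of sign yields \eqref{KO}.

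\step{Step 3: If $\Gamma$ is disconnected, each component is an isolated vertex or a single edge with zero diagonal entries.}

Let $K_{aa}\ne0$ and let $\{c,d\}$ be an edge in a component not containing $a$. Rotate $a$ to the front and take $c<d$. By Lemma \ref{L:3}(ii),
\begin{equation}\label{single}
K_{cd}/K_{aa}\in\C^\times,\qquad p_{cd}K_{dc}=q_aK_{cd}.
\end{equation}
If $K_{cc}\ne0$, then Lemma \ref{L:2} for $\{a,c\}$ makes $K_{cc}/K_{aa}$ constant. Then $K_{cd}/K_{cc}$ is a nonzero constant, which Lemma \ref{L:2} forbids. So $K_{cc}=0$, and likewise $K_{dd}=0$.

Suppose in addition that $a$ has a neighbour $b$. The first line of \eqref{two} is still valid, and it makes $K_{ab}/K_{cd}$ a monomial. By \eqref{single}, $K_{ab}/K_{aa}$ is then a nonzero monomial, which is again forbidden. So $a$ is isolated.

Now let $a$ be any vertex with $K_{aa}\ne0$ and with a neighbour. By what we have just proved, no other component contains an edge. Nor can another component be an isolated vertex: such a vertex has a nonzero diagonal entry, which would force $K_{aa}=0$. This contradicts the disconnectedness of $\Gamma$. Together with Step 1, this proves the claim.

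\step{Step 4: If $\Gamma$ is disconnected, then $K$ is equivalent to \eqref{KD} or \eqref{KA}.}

For a chord $\{c,d\}$ with $c<d$, put $\tau=p_{cd}K_{dc}/K_{cd}$. A rotation that separates $c$ from $d$ replaces $\tau$ by $u^2/\tau$, and other rotations fix $\tau$. By Lemma \ref{L:2}(i), a constant $\tau$ must equal $-q_c^{-1}$. Lemma \ref{L:4} and \eqref{single} therefore give
\[
\tau=\begin{cases}
\pm u&\text{if another chord crosses }\{c,d\},\\
-q_c^{-1}&\text{if another component lies entirely outside the interval }[c,d],\\
-q_cu^2&\text{if another component lies entirely inside it.}
\end{cases}
\]
These three cases are mutually exclusive.

If two chords cross, it follows that there are no isolated vertices and that any two chords cross. So $n=2k$, the chords are $\{i,i+k\}$, and Lemma \ref{L:4} gives \eqref{KA}.

Otherwise every chord joins cyclically adjacent indices. After at most one rotation all chords have the form $\{i,i+1\}$. Now compare the components in pairs. Use Lemma \ref{L:2} for two isolated vertices, \eqref{single} for an isolated vertex and a chord, and Lemma \ref{L:4} for two chords. This shows that all entries are proportional and that $K$ is a scalar multiple of a compatible matrix \eqref{KD}.

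It remains to check invertibility. The matrices \eqref{KD} and \eqref{KA} have exactly one nonzero entry in each row and column. At $u=0$, the matrix \eqref{KO} is triangular with nonzero diagonal. The determinant of \eqref{KB} equals $\ga_1\ga_2$ at $u=0$, and if $\ga_1\ga_2=0$ it equals $-K_{12}K_{21}\ne0$.
\end{proof}

\begin{crl}\label{C:graded}
Consider the graded case with $q^4\ne1$ and $N_0,N_1\ge1$. Up to equivalence, the invertible solutions of \eqref{tRE} are the following.
\begin{enumerate}
\item The matrices \eqref{KD}. They exist if and only if the indices of one of the two parities can be partitioned into cyclically adjacent pairs.
\item The matrices \eqref{KA}. They exist if and only if $N$ is even and $|i|=|i+N/2|$ for all $i\le N/2$.
\item The matrices \eqref{KO}. They exist if and only if $\min(N_0,N_1)=1$, and they are the only invertible solutions that are not even.
\end{enumerate}
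\end{crl}

\begin{proof}
An invertible matrix is reduced, and \eqref{KB} is excluded because both parities occur. Compatibility with $p$ means that $K$ is even, which gives (i) and (ii). The condition on $p$ in \eqref{KO} says that $t_{ijk}$ is the same for all triples. In the graded case $t_{ijk}=-1$ exactly when at least two of $i,j,k$ are odd. Both signs occur if and only if $N_0,N_1\ge2$.
\end{proof}

\begin{rmk}
The restriction in (iii) comes from the signs $p_{ij}$ and not from the parities. If $p_{ij}=1$ for all $i\ne j$, then \eqref{KO} is a solution for every choice of the $q_i\in\{q,-q^{-1}\}$.
\end{rmk}

\end{document}
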